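\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\eb}{\mathbf e}
\newcommand{\vb}{\mathbf v}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{A lexicographic proof of the characterization of Freiman ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi and Zhu characterized Freiman ideals by the growth of their powers and by numerical and homological properties of their fiber cones. We give a short proof of their theorem over an arbitrary field. It compares the lexicographically least real and integral representations of an exponent vector. It needs no classification of extremal sumsets, no algebraic geometry and no normality argument, and it yields Freiman's inequality along the way.
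\end{abstract}

\maketitle

\section*{Introduction}

Freiman \cite{F} showed that a finite set $X\subset\ZZ^n$ of affine dimension $\ell-1$ satisfies
\[
|X+X|\geq \ell|X|-\binom{\ell}{2}.
\]
Matolcsi and Ruzsa \cite{MR} found the corresponding bound for $k$-fold sums. The extremal sets were determined by Stanchescu \cite{Sta} for $k=2$, and by B\"or\"oczky, Santos and Serra \cite{BSS} for all $k$.

Suppose that $X$ consists of the exponent vectors of the minimal generators of a monomial ideal $I$, and that these generators share the same degree for some positive weights on the variables. Then $\ell$ is the dimension of the fiber cone $F(I)$, and the inequality becomes $\mu(I^2)\geq \ell\mu(I)-\binom{\ell}{2}$, where $\mu$ counts minimal generators. In case of equality one speaks of a \emph{Freiman ideal}. Herzog, Hibi and Zhu \cite[Theorem 1.3]{HHZ} proved that seven further conditions are equivalent to this one. Among them are that $F(I)$ has minimal multiplicity, and that $F(I)$ is a Cohen--Macaulay ring defined by an ideal with a $2$-linear resolution. We reprove their result as Theorem~\ref{main}.

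The proof in \cite{HHZ} has two substantial inputs. The passage from $I^2$ to all powers of $I$ comes from the classification in \cite{BSS}, a case analysis which builds on another classification, due to Nill and Padrol \cite{NP}. The Cohen--Macaulay property comes from the normality of varieties of minimal degree \cite{EG} together with Hochster's theorem \cite{Ho}. There is also a route through projective geometry. Castelnuovo's bound on the number of quadrics containing a variety, and its extensions to higher degrees \cite{Lv,P}, show that varieties of minimal degree have the smallest Hilbert function and del Pezzo varieties the next smallest. This route applies to all varieties, but it requires Bertini's theorem, the study of general linear sections and the theory of varieties of minimal degree.

Our proof replaces these tools by one case distinction. Write $F(I)=T/J$ and $p=\mu(I)-\ell$. After two short lemmas on cones we write down an ideal $L\subset T$ generated by quadratic monomials, and ask whether the lexicographic initial ideal $\ini(J)$ contains it. If so, then $\ini(J)=L$, and we read off that $F(I)$ is Cohen--Macaulay with Hilbert series $(1+pt)/(1-t)^\ell$ and that $J$ has a $2$-linear resolution. If not, a single missing quadratic monomial adds at least $t^2/(1-t)^\ell$ to this series, and the numerical conditions of the theorem all fail at once. This is Theorem~\ref{alternative}. Only textbook commutative algebra is used, the deepest fact being that graded Betti numbers cannot decrease on passing to an initial ideal.

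Several ingredients are borrowed. Removing vertices one at a time is the usual way to prove Freiman's inequality, and counting sums simplex by simplex is the method of \cite{MR} and \cite{BSS}. The optimal sets of Section~1 are the faces of a placing triangulation. Such triangulations are used in \cite{BSS}, where the extremal sets turn out to be those with a stacked unimodular triangulation. Their link with lexicographic initial ideals, and the comparison of real with integral optima, are due to Sturmfels \cite{St1}, \cite[Chapter 8]{St2}. We prove the little that we need about them. Quadratic initial ideals were applied to Freiman ideals by Herzog and Zhu \cite{HZ} in the sortable case, where a quadratic Gr\"obner basis is known in advance. In view of \cite{P}, we also claim no novelty for the numerical gap in Theorem~\ref{alternative}. The contribution of this note is the direct argument for that theorem.

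\section{Fiber cones and their lexicographic initial ideals}

Throughout, $K$ is a field, $\mm$ is the ideal of $S=K[x_1,\ldots,x_n]$ generated by the variables, and $I$ is a nonzero proper monomial ideal with minimal generators $\xb^{\cb_1},\ldots,\xb^{\cb_m}$. We assume that $I$ is \emph{quasi-equigenerated}: the variables carry positive integer weights for which all $\xb^{\cb_j}$ have the same degree $d$. Define
\[
\pi\colon\RR^m\to\RR^n,\qquad \pi(\ab)=\sum_{j=1}^m a_j\cb_j,
\]
and put $|\ab|=\sum_j a_j$. Taking weighted degrees shows that $\pi(\ab)$ determines $|\ab|$.

The minimal generators of $I^k$ are the distinct monomials $\xb^{\pi(\ab)}$ with $\ab\in\NN^m$ and $|\ab|=k$, since these all have degree $kd$. Hence the fiber cone is
\[
F(I)=\bigoplus_{k\geq0}I^k/\mm I^k\cong K[\xb^{\cb_1},\ldots,\xb^{\cb_m}]\cong T/J.
\]
Here $T=K[y_1,\ldots,y_m]$ is standard graded, and $J$ is spanned by the binomials $\yb^{\ab}-\yb^{\bb}$ with $\pi(\ab)=\pi(\bb)$. The ideal $J$ contains no nonzero linear form. The analytic spread $\ell=\dim F(I)$ is the rank of $\pi$; see \cite[Chapter 4]{St2}. We set $p=m-\ell$.

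For $\sigma\subset[m]=\{1,\ldots,m\}$, let $\RR_+^\sigma$ and $\NN^\sigma$ be the sets of nonnegative real and nonnegative integral vectors with support in $\sigma$. Let $C(\sigma)=\pi(\RR_+^\sigma)$ be the closed cone spanned by the $\cb_j$ with $j\in\sigma$.

\begin{Lemma}\label{numbering}
The generators can be numbered so that $\cb_1,\ldots,\cb_\ell$ are linearly independent and $\cb_i\notin C([i-1])$ for all $i>\ell$.
\end{Lemma}

\begin{proof}
There is nothing to do if $m=\ell$. Otherwise let $D$ be the set of those $\cb_j$ which occur with nonzero coefficient in some linear relation, and choose as $\cb_m$ a vertex of the convex hull of $D$. The remaining vectors still have rank $\ell$. If $\cb_m$ were a nonnegative combination of them, the coefficients would sum to $1$ and all vectors involved would lie in $D$. This is impossible for a vertex. Now use induction on $m$.
\end{proof}

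We fix such a numbering. For $\ab,\bb\in\RR^m$ write $\ab<\bb$ if the last nonzero entry of $\bb-\ab$ is positive. On $\NN^m$ this is the lexicographic monomial order with $y_m>\cdots>y_1$, and $\ini(J)$ refers to this order.

A nonempty fiber of $\pi$ in $\RR_+^m$ is compact, because $|\ab|$ is constant on it. Minimizing $a_m$, then $a_{m-1}$, and so on, we see that it has a least element. We call these least elements \emph{optimal vectors}. By definition, $\pi$ is injective on the set of optimal vectors. Moreover, $\yb^{\ab}\notin\ini(J)$ if and only if $\ab$ is the least \emph{integral} point of its fiber. In particular,
\begin{equation}\label{standard}
\yb^{\ab}\notin\ini(J)\quad\text{for every optimal }\ab\in\NN^m.
\end{equation}
We call a set $\sigma\subset[m]$ \emph{optimal} if all vectors in $\RR_+^\sigma$ are optimal.

\begin{Lemma}\label{extend}
Let $\ell\leq i\leq m$, and let $\ab$ be an optimal vector with $\supp\ab\subset[i]$. Then there is an optimal set $\sigma$ with $\supp\ab\subset\sigma\subset[i]$ and $|\sigma|=\ell$.
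\end{Lemma}

\begin{proof}
The support of any optimal vector $\vb$ is an optimal set. Indeed, if $\bb\in\RR_+^{\supp\vb}$ had a smaller vector $\bb'$ in its fiber, then for small $\varepsilon>0$ the vector $\vb+\varepsilon(\bb'-\bb)$ would be nonnegative, smaller than $\vb$, and in the fiber of $\vb$.

A nonnegative vector smaller than a vector of $\RR_+^{[i]}$ again lies in $\RR_+^{[i]}$. Therefore $C([i])$ is the union of the finitely many closed cones $C(\sigma)$ with $\sigma\subset[i]$ optimal. For these $\sigma$ we have $\dim C(\sigma)=|\sigma|$, since $\pi$ is injective on $\RR_+^\sigma$. The cones with $|\sigma|<\ell$ are nowhere dense in the $\ell$-dimensional convex cone $C([i])$, so those with $|\sigma|=\ell$ already cover it. Thus $\pi(\ab)=\pi(\bb)$ with $\bb\in\RR_+^\sigma$ for one such $\sigma$. Both $\ab$ and $\bb$ are optimal, so $\ab=\bb$.
\end{proof}

For $i>\ell$ the unit vector $\eb_i$ is optimal. Indeed, a smaller vector $\bb$ in its fiber would have support in $[i]$ and $|\bb|=1$, hence $b_i<1$, and this would put $\cb_i$ in $C([i-1])$. By Lemma~\ref{extend} we may therefore fix optimal sets $\sigma_i$ with
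\[
i\in\sigma_i\subset[i]\quad\text{and}\quad|\sigma_i|=\ell\qquad(\ell<i\leq m).
\]
The same lemma, applied to $\ab=0$ and $i=\ell$, shows that $\sigma_\ell=[\ell]$ is optimal. Put
\[
\Lambda=\NN^{\sigma_\ell}\cup\bigcup_{i>\ell}(\eb_i+\NN^{\sigma_i})
\qquad\text{and}\qquad
L=(y_iy_j\colon\ i>\ell,\ j\in[i]\setminus\sigma_i)\subset T.
\]
All vectors in $\Lambda$ are optimal. The union is disjoint, because the last nonzero entry of a vector in $\eb_i+\NN^{\sigma_i}$ is the $i$th. Consequently,
\begin{equation}\label{count}
\sum_{\ab\in\Lambda}t^{|\ab|}=\frac{1+pt}{(1-t)^\ell}.
\end{equation}
We compare this with the Hilbert series $\Hilb_{F(I)}(t)=\sum_{k\geq0}\mu(I^k)t^k$. By convention, the zero ideal has a $2$-linear resolution.

\begin{Theorem}\label{alternative}
With the notation above, the following hold.
\begin{enumerate}
\item[(i)] If $L\subset\ini(J)$, then $F(I)$ is Cohen--Macaulay, $J$ has a $2$-linear resolution, and
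\[
\Hilb_{F(I)}(t)=\frac{1+pt}{(1-t)^\ell}.
\]
\item[(ii)] If $L\not\subset\ini(J)$, then, coefficient by coefficient,
\[
\Hilb_{F(I)}(t)\geq\frac{1+pt+t^2}{(1-t)^\ell}.
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) We have
\[
\Lambda\subset\{\ab\in\NN^m\colon\yb^{\ab}\notin\ini(J)\}\subset\{\ab\in\NN^m\colon\yb^{\ab}\notin L\}\subset\Lambda.
\]
The first inclusion is (\ref{standard}) and the second is the hypothesis. For the third, note that if $\yb^{\ab}\notin L$ and the largest index in $\supp\ab$ is $i>\ell$, then $\supp\ab\subset\sigma_i$. So the three sets coincide. Hence $\ini(J)=L$, and (\ref{count}) is the Hilbert series of $F(I)$.

For $\ell\leq i\leq m$ let $M_i=T/(L,y_{i+1},\ldots,y_m)$ and $P_i=(y_j\colon j\notin\sigma_i)$. The monomials $\yb^{\ab}$ with $\ab\in\Lambda$ and $\supp\ab\subset[i]$ form a $K$-basis of $M_i$. Thus $M_\ell=T/P_\ell$, and for $i>\ell$ the sequence
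\[
0\longrightarrow(T/P_i)(-1)\xrightarrow{\ y_i\ }M_i\longrightarrow M_{i-1}\longrightarrow0
\]
is exact. Each $T/P_i$ is resolved by the Koszul complex on $p$ variables, which is linear and has length $p$. By the long exact sequences of $\Tor$, the graded Betti numbers $\beta_{qs}$ of $M_m=T/\ini(J)$ vanish whenever $q>p$ or $s>q+1$. The same holds for $T/J$, because $\beta_{qs}(T/J)\leq\beta_{qs}(T/\ini(J))$ for all $q$ and $s$ \cite[Corollary 3.3.3]{HH}. By the Auslander--Buchsbaum formula $T/J$ has depth at least $m-p=\ell$, so it is Cohen--Macaulay. Since $J$ has no generators of degree less than $2$, its resolution is $2$-linear.

(ii) Let $\yb^{\bb}$ be one of the quadratic generators of $L$ which is not in $\ini(J)$. By the definition of these generators, $\bb\notin\Lambda$. Let $\ab$ be the optimal vector in the fiber of $\bb$. It need not be integral, but if it is, then it equals $\bb$, the least integral point of the fiber. In either case $\ab\notin\Lambda$.

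Take the least $i\geq\ell$ with $\supp\ab\subset[i]$, and choose $\sigma$ as in Lemma~\ref{extend}. Then all vectors in $\ab+\NN^\sigma$ are optimal. We claim that none of them lies in $\Lambda$. Suppose that $\ab+\vb\in\Lambda$ with $\vb\in\NN^\sigma$. This vector has support in $[i]$, and its $i$th entry is positive if $i>\ell$. So it belongs to $\NN^{\sigma_i}$. Since $\vb$ is integral and $\ab,\vb$ are nonnegative, $\ab\in\NN^{\sigma_i}$ as well, with $a_i\geq1$ if $i>\ell$. This says that $\ab\in\Lambda$, a contradiction.

It follows that $\pi$ is injective on the disjoint union of $\Lambda$ and $\ab+\NN^\sigma$. For $\vb\in\NN^\sigma$, the image $\pi(\ab+\vb)=\pi(\bb+\vb)$ is the exponent vector of a minimal generator of $I^{2+|\vb|}$. These generators contribute $t^2/(1-t)^\ell$ to the Hilbert series, in addition to the contribution (\ref{count}) of $\Lambda$.
\end{proof}

To illustrate (ii), take $I=(x_1^3,x_1^2x_2,x_2^3)$ with the generators in this order. Here $\sigma_3=\{2,3\}$, $L=(y_1y_3)$ and $J=(y_1^2y_3-y_2^3)$. The optimal vector in the fiber of $\bb=(1,0,1)$ is $\ab=(0,\frac32,\frac12)$, so $\sigma=\{2,3\}$. The Hilbert series is $(1+t+t^2)/(1-t)^2$, and the bound is attained.

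For $k\geq1$, let $N_k$ be the coefficient of $t^k$ in (\ref{count}). Pascal's rule and the identity $(\ell-1)\binom{\ell+k-2}{k-1}=k\binom{\ell+k-2}{k}$ give
\begin{align*}
N_k&=\binom{\ell+k-1}{k}+(m-\ell)\binom{\ell+k-2}{k-1}\\
&=\binom{\ell+k-2}{k-1}\mu(I)-(k-1)\binom{\ell+k-2}{k}.
\end{align*}
In particular $N_2=\ell\mu(I)-\binom{\ell}{2}$. So Theorem~\ref{alternative} contains the inequalities of Freiman and Matolcsi--Ruzsa, in the form of \cite[Theorem 1.1]{HHZ}.

\begin{Corollary}
One has $\mu(I^k)\geq N_k$ for all $k\geq1$.
\end{Corollary}

\section{The characterization of Freiman ideals}

Write $\Hilb_{F(I)}(t)=h(t)/(1-t)^\ell$ with a polynomial $h(t)=1+h_1t+h_2t^2+\cdots$. Comparing the coefficients of $t$ and $t^2$ gives
\begin{equation}\label{htwo}
h_1=p\qquad\text{and}\qquad h_2=\mu(I^2)-N_2.
\end{equation}
The multiplicity of $F(I)$ is $h(1)$, and it is called \emph{minimal} if it equals $p+1$.

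Reductions are taken among the ideals which are graded for the given weights. Such an ideal $Q\subset I$ is a \emph{reduction} of $I$ if $I^{k+1}=QI^k$ for some $k\geq0$. The \emph{reduction number} $r(I)$ is the least $k$ for which this equation holds with an inclusion-minimal reduction $Q$.

\begin{Theorem}[Herzog--Hibi--Zhu]\label{main}
For a quasi-equigenerated monomial ideal $I$ with fiber cone $F(I)=T/J$ of dimension $\ell$, the statements {\rm(a)--(g)} are equivalent.
\begin{enumerate}
\item[(a)] $I$ is Freiman, that is, $\mu(I^2)=\ell\mu(I)-\binom{\ell}{2}$.
\item[(b)] For every $k\geq1$ one has $\mu(I^k)=\binom{\ell+k-2}{k-1}\mu(I)-(k-1)\binom{\ell+k-2}{k}$.
\item[(c)] The equation in {\rm(b)} holds for at least one $k\geq2$.
\item[(d)] $h_2=0$.
\item[(e)] $\deg h(t)\leq1$.
\item[(f)] The multiplicity of $F(I)$ is minimal.
\item[(g)] $F(I)$ is Cohen--Macaulay and $J$ has a $2$-linear resolution over $T$.
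\end{enumerate}
Over an infinite field $K$ one may add the following statement to the list.
\begin{enumerate}
\item[(h)] $F(I)$ is Cohen--Macaulay and $r(I)\leq1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $L\subset\ini(J)$, then (a)--(g) all hold by Theorem~\ref{alternative}(i).

Suppose that $L\not\subset\ini(J)$. We show that (a)--(g) all fail. Theorem~\ref{alternative}(ii) gives
\[
\mu(I^k)\geq N_k+\binom{\ell+k-3}{k-2}>N_k\qquad\text{for all }k\geq2.
\]
This excludes (a), (b) and (c), and by (\ref{htwo}) also (d) and (e). Evaluating the series in Theorem~\ref{alternative}(ii) at real $t$ with $0<t<1$ gives $h(t)\geq1+pt+t^2$. Hence $h(1)\geq p+2$, which excludes (f). Finally, (g) would imply (e). For under (g) the minimal free resolution of $T/J$ has length $p$ and shifts at most $p+1$, so that $(1-t)^m\Hilb_{F(I)}(t)=(1-t)^ph(t)$ has degree at most $p+1$.

Now let $K$ be infinite. Identify $F(I)_k$ with the component of $I^k$ of weighted degree $kd$, which generates $I^k$. For a graded ideal $Q\subset I$, the equation $I^{k+1}=QI^k$ then means that $F(I)_{k+1}=Q_dF(I)_k$. So $Q$ is a reduction exactly when $F(I)/Q_dF(I)$ has finite length. As $K$ is infinite, the minimal reductions are therefore the ideals generated by linear systems of parameters of $F(I)$. If $F(I)$ is Cohen--Macaulay, such a system is a regular sequence, and the quotient of $F(I)$ by it has Hilbert series $h(t)$. In that case
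\begin{equation}\label{reduction}
r(I)=\deg h(t).
\end{equation}
Thus (h) implies (e), while (e) and (g) together imply (h).
\end{proof}

In \cite{HHZ}, condition (h) is written with $r(I)=1$. By (\ref{htwo}) and (\ref{reduction}), the two versions agree whenever $p>0$. If $p=0$, then $F(I)$ is a polynomial ring, $I$ is Freiman and $r(I)=0$. The inequality in (h) is there to cover this case.

\end{document}
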